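# Representations of smooth Deligne cohomology groups: the classification over all Riemannian metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomi classified the admissible projective representations of the smooth Deligne cohomology group of a closed $(4k+1)$-manifold, for one fixed Riemannian metric. The group and its cocycle do not involve the metric. We classify the admissible representations for all metrics at once, in every odd dimension $n\ge3$ and with lattice coefficients. For $n=3$, two metrics give the same representations exactly when they are conformal. For $n=5,7$, they must be conformal and have the same trace-free Ricci tensor. For $n\ge 9$, they must be homothetic, or conformal and both round. We also show that the diffeomorphisms preserving any irreducible continuous representation, admissible or not, form a uniformly quasiconformal group.

## 1. Introduction

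### 1.1 Previous results

Let $M$ be a closed oriented $(4k+1)$-manifold. The cup product gives a 2-cocycle on $\mathcal G(M)=H^{2k+1}(M,\mathbb Z(2k+1)^\infty_D)$. Gomi [G] fixes a Riemannian metric and uses it to define *admissible* projective representations. He proves that they are finite sums of irreducible ones, and that there are $2^b\,r(2)$ irreducible classes. Here $b=b_{2k+1}(M)$, and $r(d)$ is the number of elements of $H^{2k+1}(M;\mathbb Z)$ killed by $d$. At level $\ell$ the number is $(2\ell)^b\,r(2\ell)$.

Freed, Moore and Segal [FMS1, FMS2] treat Heisenberg extensions of generalized differential cohomology groups, including those of Maxwell theory and of self-dual fields. For a fixed polarisation and a nondegenerate commutator pairing, there is a unique irreducible positive energy representation [FMS1, Proposition A.5].

These theorems fix the metric or the polarisation. They do not say when representations built from different metrics are equivalent. For $M=S^1$ the answer is classical: the representations do not depend on the metric, and $\mathrm{Diff}^+(S^1)$ preserves each of them [Se, PS]. I know of no previous answer in higher dimensions. This paper gives a complete one.

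### 1.2 Setting

Let $M$ be closed, connected and oriented, of dimension $n=2p+1\ge3$. Put $\hat H=H^{p+1}(M,\mathbb Z(p+1)_D^\infty)$. We use the standard exact sequences (see [G, §2], [CS])
$$0\to H^p(M;\mathbb R/\mathbb Z)\to\hat H\xrightarrow{\delta}\Omega^{p+1}_{\mathbb Z}\to0,\qquad 0\to\Omega^p/\Omega^p_{\mathbb Z}\xrightarrow{\iota}\hat H\xrightarrow{\rm cl}H^{p+1}(M;\mathbb Z)\to0 .$$
The pairing $S(f,f')=\int_Mf\cup f'\in\mathbb R/\mathbb Z$ is $(-1)^{p+1}$-symmetric. For a $p$-form $\alpha$ and $a\in H^p(M;\mathbb R/\mathbb Z)$, it satisfies
$$S(\iota\alpha,f)=\int\alpha\wedge\delta f,\qquad S(a,f)=\pm\langle a\cup {\rm cl}\,f,[M]\rangle. \tag{1}$$

Let $L\neq0$ be a lattice with an integer bilinear form $B$. Assume that
$$K(x,y)=B(x,y)+(-1)^pB(y,x)$$
has nonzero determinant, and let $d_1,\dots,d_t$ be the diagonal entries of its Smith normal form. Put $G=\hat H\otimes L$, $S_B=S\otimes B$ and $\Omega=\Omega^p(M;L_{\mathbb R})$.

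A *representation* of $G$ is a map $\rho$ from $G$ to the unitary operators on a Hilbert space such that
$$\rho(f)\rho(f')=e^{2\pi iS_B(f,f')}\rho(f+f'),$$
and such that $\rho\circ\iota$ is strongly continuous on each line through $0$ in $\Omega$.

Gomi's case is $p=2k$, $L=\mathbb Z$, $B(x,y)=\ell xy$, with $\ell=1$ in his main theorem. Maxwell theory as in [FMS1] is $p=1$, $L=\mathbb Z^2$, $B(x,y)=x_1y_2$.

The commutator pairing of the cocycle is $S\otimes K$. Let $\mathcal Z\subset G$ be its radical. Let $\mathcal X$ be the set of maps $\chi:\mathcal Z\to\mathbb T$ with $\chi(z)\chi(z')=e^{2\pi iS_B(z,z')}\chi(z+z')$. In an irreducible representation, $\mathcal Z$ acts by a *central character* $\chi\in\mathcal X$.

Let $V=\Omega/\{\text{closed forms}\}$. On $V$ define
$$\mathfrak b(v,w)=\int B(v\wedge dw),\qquad \omega(v,w)=\mathfrak b(v,w)-\mathfrak b(w,v)=\int K(v\wedge dw).$$
A *Weyl representation* is a family of unitaries $W(v)$, $v\in V$, strongly continuous on lines, with $W(v)W(w)=e^{\pi i\omega(v,w)}W(v+w)$. Nothing so far uses a metric.

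A *datum* $(g,\gamma)$ consists of a Riemannian metric $g$ on $M$ and an inner product $\gamma$ on $L_{\mathbb R}$ such that $K(x,y)=\gamma(x,\tau y)$ with $\tau$ orthogonal. Such a $\gamma$ exists by polar decomposition. If $K$ is definite, as in Gomi's case, then $\gamma$ is unique and a datum is just a metric.

A datum gives an $L^2$ product $\langle\,,\rangle$ on $\Omega$. It also gives the map $s:V\to\Omega$ that picks the coexact representative, and the positive quadratic form
$$q(v)=\langle v,(d^*d)^{1/2}v\rangle .$$
We have $\omega(v,w)=q(v,Jw)$, where $J=\tau{*d}\,\Delta^{-1/2}$ is a $q$-orthogonal complex structure on $V$. The *Fock representation* $F_{g,\gamma}$ is the Weyl representation with a cyclic unit vector $\psi$ satisfying $\langle\psi,F_{g,\gamma}(v)\psi\rangle=e^{-\pi q(v)/2}$. It is irreducible, and strongly continuous for the norm $q^{1/2}$ [PS, §9.5].

Let $\mathcal T=\iota(\{\text{closed forms}\})$, a compact torus. Following [G], we call $\rho$ *admissible for* $(g,\gamma)$ if its restriction to $\iota(\Omega)$ is a Hilbert direct sum, with finite multiplicities, of the representations
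$$\iota(\eta+sv)\longmapsto\lambda(\iota\eta)\,e^{-\pi i\mathfrak b(v,v)}F_{g,\gamma}(v).$$
Here $\eta$ is closed and $\lambda$ runs over the continuous characters of $\mathcal T$. In Gomi's case $\mathfrak b(v,v)=0$, and this is his definition.

### 1.3 Results

Metrics $g,g'$ are *conformal* if $g'=u^{-2}g$ for a positive function $u$, and *homothetic* if $u$ is constant. A metric is *round* if it is isometric to a Euclidean sphere of some radius. We write $\mathrm{Ric}^\circ$ for the trace-free Ricci tensor, as a covariant 2-tensor. Define $g\sim g'$ as follows.

| Dimension | $g\sim g'$ means |
|---|---|
| $n=3$ | $g,g'$ are conformal |
| $n=5,7$ | $g,g'$ are conformal and $\mathrm{Ric}^\circ(g)=\mathrm{Ric}^\circ(g')$ |
| $n\ge9$ | $g,g'$ are homothetic, or they are conformal and both round |

**Theorem A.** Let $b=b_{p+1}(M)$ and $r(d)=\#\{x\in H^{p+1}(M;\mathbb Z):dx=0\}$.

1. The set $\mathcal X$ has $\prod_j d_j^{\,b}\,r(d_j)$ elements. For each datum and each $\chi\in\mathcal X$ there is, up to equivalence, exactly one irreducible admissible representation $\rho_{g,\gamma,\chi}$ with central character $\chi$. The representations admissible for $(g,\gamma)$ are the finite direct sums of these.
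2. We have
$$\rho_{g,\gamma,\chi}\cong\rho_{g',\gamma',\chi'}\iff \chi=\chi',\quad\gamma=\gamma',\quad g\sim g'.$$

Thus two data have either the same admissible representations or no nonzero one in common. In Gomi's setting we obtain the following.

**Corollary.** Let $\dim M=4k+1\ge5$, and suppose $M$ is not diffeomorphic to a sphere. The classes of irreducible representations of $\mathcal G(M)$ that are admissible for some metric are in natural bijection with
$$\{\text{metrics of volume }1\}\times\mathcal X,\qquad |\mathcal X|=2^b\,r(2).$$
In particular, any one of these representations determines the metric up to a constant factor.

The table comes from an exact computation. For two data, $q'-q$ is represented relative to $q$ by a classical pseudodifferential operator $T$, defined in §3.

**Theorem B.** The order of $T$ is $0$, $-2$, $-4$ or $-\infty$. It is $0$ unless $\gamma=\gamma'$ and $g,g'$ are conformal. If $\gamma=\gamma'$ and $g,g'$ are conformal, then:

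1. if $\mathrm{Ric}^\circ(g)\ne\mathrm{Ric}^\circ(g')$, the order is exactly $-2$;
2. if $g,g'$ are homothetic or both round, then $q=q'$;
3. in all remaining cases, the order is exactly $-4$.

An orientation-preserving diffeomorphism $\phi$ acts on $G$ and preserves the cocycle. Put
$$\mathrm{Stab}(\rho)=\{\phi\in\mathrm{Diff}^+(M):\rho\circ\phi^*\cong\rho\}.$$
Call $\rho$ *continuous* if $v\mapsto\rho(\iota sv)$ is strongly continuous for the norm $q^{1/2}$. This is continuity in the topology of [G, §3]. Admissible representations are continuous.

**Theorem C.**

1. $\mathrm{Stab}(\rho_{g,\gamma,\chi})=\{\phi:\ \phi_*g\sim g,\ \chi\circ\phi^*=\chi\}$. The second condition is automatic if $\phi$ is isotopic to the identity.
2. For every irreducible continuous representation $\rho$, admissible or not,
$$\sup_{\phi\in\mathrm{Stab}(\rho)}\ \max_{x\in M}\ \|d\phi_x\|\,\|(d\phi_x)^{-1}\|<\infty .$$
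In particular, no such $\rho$ is preserved by all diffeomorphisms isotopic to the identity.

**What is new.** The new results are Theorem A(2), the Corollary, and Theorems B and C. Theorem A(1) contains Gomi's theorem. Its proof is a Stone–von Neumann argument in the spirit of [FMS1], which we give because we need labels that do not depend on the metric.

Some ingredients have precedents. Shale's criterion was used in [TV] to show that certain evolutions of free scalar fields cannot be implemented unitarily. The order-zero part of Theorem B is analogous to the fact that the sign of the Dirac operator, modulo compact operators, determines the conformal class [B]. The Möbius invariance of $q$ on the round sphere is classical. The spectral projections of $*d$ in dimension three are studied in [CV].

## 2. Reduction to Weyl representations

Fix $g$. Let $A_0\subset\hat H$ consist of the classes $f$ with $\delta f$ harmonic, and put $A=A_0\otimes L$. The Hodge decomposition gives
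$$G=A\oplus\iota s(V).$$
By (1), $S_B$ vanishes between the two summands, in either order.

Tori are divisible, so $A_0\cong\mathbb T^b\times H^{p+1}(M;\mathbb Z)$. We regard $A_0$ and $A$ as Lie groups whose identity components are these tori. The identity component of $A$ is $\mathcal T$. By (1), the cocycle is continuous on $A$ and trivial on $\mathcal T$.

**Lemma 2.1.** The radical $\mathcal Z$ lies in $A$ and has order $\prod_jd_j^{\,b}r(d_j)$. The commutator pairing identifies $A/\mathcal Z$ with its Pontryagin dual.

*Proof.* Consider the map $A_0\to\widehat{A_0}$ given by $S$. Let $A_{\rm fl}=H^p(M;\mathbb R/\mathbb Z)$, so that $A_0/A_{\rm fl}=H^{p+1}(M;\mathbb Z)/\text{torsion}$. By (1) and Poincaré duality, the map sends $\mathbb T^b$ isomorphically onto the dual of $A_0/A_{\rm fl}$. It also induces an isomorphism from $A_0/\mathbb T^b=H^{p+1}(M;\mathbb Z)$ to the dual of $A_{\rm fl}$. Hence it is an isomorphism of Lie groups.

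The commutator map $A\to\hat A$ is therefore the matrix $K$ acting on $A_0^t$. Up to automorphisms of source and target, it is $\mathrm{diag}(d_1,\dots,d_t)$. Multiplication by $d$ on $A_0$ is an open map, with kernel of order $d^br(d)$. So the commutator map is open and its kernel has the stated order. Its image is closed and has the kernel as annihilator. The image is thus the dual of $A/\text{kernel}$.

Finally, $\omega$ is nondegenerate on $V$, so this kernel is $\mathcal Z$. ∎

The central extension of $\mathcal Z$ by $\mathbb T$ is abelian, hence split. Therefore $|\mathcal X|=|\mathcal Z|$.

We use the Stone–von Neumann–Mackey theorem [M, Theorem 1.2]. Consider a locally compact central extension of an abelian group by $\mathbb T$, whose commutator pairing identifies that group with its dual. It has a unique irreducible continuous unitary representation in which $\mathbb T$ acts by scalar multiplication. Every continuous unitary representation with that action of $\mathbb T$ is a multiple of it.

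Apply this to the central extension of $A$, divided by the kernel of the character of its centre defined by $\chi$. We get a unique irreducible projective representation $U_\chi$ of $A$ with central character $\chi$.

**Proposition 2.2.** Up to equivalence, the representations of $G$ are exactly those of the form
$$\rho(a+\iota sv)=\bigoplus_{\chi\in\mathcal X}U_\chi(a)\otimes e^{-\pi i\mathfrak b(v,v)}W_\chi(v),\tag{2}$$
where the $W_\chi$ are Weyl representations, possibly zero. Irreducible classes correspond bijectively to pairs $(\chi,[W])$ with $W$ irreducible. This bijection does not depend on $g$.

*Proof.* Any representation $\rho$ is continuous on $\mathcal T$, which is a finite product of one-parameter groups. It is therefore continuous on $A$, and $\rho|_A=\bigoplus_\chi U_\chi\otimes1$.

The operators $W^g(v)=e^{\pi i\mathfrak b(v,v)}\rho(\iota sv)$ form a Weyl representation that commutes with $\rho(A)$. Schur's lemma gives (2). Conversely, (2) defines a representation for any choice of the $W_\chi$. By Schur's lemma again, the intertwiners between two representations (2) are the sums $\bigoplus 1\otimes Q_\chi$, with each $Q_\chi$ an intertwiner of Weyl representations. This gives the bijection.

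The central character does not involve $g$. It remains to show that $W^{g'}\cong W^g$ for a second metric $g'$, with coexact section $s'$. Both representations preserve each weight space of $\mathcal T$, so we fix a weight $\lambda$.

By Poincaré duality, there is a $g$-harmonic $L_{\mathbb R}$-valued $(p+1)$-form $\zeta$ with
$$\lambda(\iota\eta)=\exp\Big(2\pi i\int K(\eta\wedge\zeta)\Big)\qquad\text{for all closed }\eta.$$
Let $\zeta'=\zeta-d\beta$ be the $g'$-harmonic form in the same class. Then $\int K(sv\wedge\zeta)=0=\int K(s'v\wedge\zeta')$, so
$$\int K\big((s'v-sv)\wedge\zeta\big)=\int K(s'v\wedge d\beta)=\omega(v,\beta).$$
The form $s'v-sv$ is closed. Hence, on the weight space of $\lambda$,
$$W^{g'}(v)=e^{2\pi i\omega(v,\beta)}W^g(v)=W^g(\beta)^{-1}W^g(v)W^g(\beta).$$
Summing over $\lambda$ gives $W^{g'}\cong W^g$. ∎

**Proof of Theorem A(1).** We first show that the $\mathcal T$-weight spaces of $U_\chi$ are finite-dimensional. An element $a\in A$ shifts weights by the character $\iota\eta\mapsto\exp(2\pi i\int K(\eta\wedge\delta a))$. This character is trivial exactly when $a$ lies in the compact group $A_{\rm fl}\otimes L$.

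By the Peter–Weyl theorem, a nonzero weight space contains a nonzero finite-dimensional subspace invariant under this compact group. The $A$-translates of that subspace span a dense subspace of $U_\chi$. Each translate either equals the subspace or has a different weight. So the subspace is the whole weight space.

It follows that (2) is admissible for $(g,\gamma)$ exactly when every $W_\chi$ is a finite multiple of $F_{g,\gamma}$. This proves A(1), with $\rho_{g,\gamma,\chi}$ corresponding to $(\chi,[F_{g,\gamma}])$. ∎

Proposition 2.2 also gives
$$\rho_{g,\gamma,\chi}\cong\rho_{g',\gamma',\chi'}\iff\chi=\chi'\ \text{ and }\ F_{g,\gamma}\cong F_{g',\gamma'}.\tag{3}$$

## 3. The comparison operator

We complexify $\Omega$ and $V$ and extend inner products to Hermitian ones. All pseudodifferential operators are classical. We write $\operatorname{ord}Q$ for the exact order of $Q$, which is $-\infty$ if $Q$ is smoothing. We write $\sigma(Q)$ for the principal symbol and $\sigma_0(Q)$ for the symbol of degree zero. We use three standard facts (see [Sh]).

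- **(P1)** For real $a$, the power $\Delta^a$, taken to be zero on harmonic forms, is classical with principal symbol $|\xi|^{2a}$.
- **(P2)** $Q$ is Hilbert–Schmidt on $L^2$ if and only if $\operatorname{ord}Q<-n/2$.
- **(P3)** Given $0\ne\xi\in T_x^*M$ and a unit vector $a$ in the fibre over $x$, there are smooth sections $\psi_j$ of $L^2$ norm one, tending weakly to $0$, such that $\langle\psi_j,Q\psi_j\rangle\to(a,\sigma_0(Q)(\xi)a)$ for every $Q$ of order at most $0$. One takes wave packets of width $j^{-1/2}$ and frequency $j\xi$.

Fix a datum $(g,\gamma)$ and put $C=\tau{*d}$. Since $**=1$ in odd dimensions, $\omega(\alpha,\beta)=\langle\alpha,C\beta\rangle$. Hence $C^*=-C$, and $D=iC$ is formally self-adjoint with $D^2=C^*C=d^*d$. Define
$$\Pi=d^*d\,\Delta^{-1},\qquad N=|D|=\Delta^{1/2}\Pi,\qquad P_\pm=\tfrac12\big(\Pi\pm D\Delta^{-1/2}\big).$$
These operators commute with each other and with $D$. The operator $\Pi$ is the projection onto coexact forms. The $P_\pm$ are mutually orthogonal projections, and $DP_\pm=\pm NP_\pm$.

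The symbol $e(\xi)$ of $\Pi$ is the projection onto $\Lambda^p(\xi^\perp)\otimes L_{\mathbb C}$, and $\sigma(N)=|\xi|e$. The symbols $e_\pm$ of $P_\pm$ vanish on the kernel of $e$. On its range,
$$e_\pm=\tfrac12(1\mp *_\perp\otimes\tau),\tag{4}$$
where $*_\perp$ is the Hodge star of the $2p$-dimensional space $\xi^\perp$.

Now take a second datum, whose objects we mark with primes. Write $\langle\alpha,\beta\rangle'=\langle\alpha,w\beta\rangle$ with $w$ a bundle endomorphism. Put
$$N'=w|D'|,\qquad R=N'-N,\qquad T=\Delta^{-1/4}R\,\Delta^{-1/4}.$$
Then $q'(v)=\langle v,N'v\rangle$. The operator $N'$ is symmetric for $\langle\,,\rangle$ and kills closed forms. Therefore
$$R=\Pi R\Pi,\qquad T=\Pi T\Pi,\qquad\operatorname{ord}T=\operatorname{ord}R-1\le0.$$

The map $v\mapsto\Delta^{1/4}\Pi v$ identifies the $q$-completion of $V_{\mathbb C}$ with $\Pi L^2$. Under this identification, $T$ represents $q'-q$. Since $T$ is bounded and the two data can be interchanged, $q$ and $q'$ define equivalent norms.

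Shale's theorem [S] says that, in this situation, the two Fock representations are equivalent if and only if the operator representing $q'-q$ is Hilbert–Schmidt. By (P2),
$$F_{g,\gamma}\cong F_{g',\gamma'}\iff\operatorname{ord}T<-n/2.\tag{5}$$

At a point $x$, choose a $g$-orthonormal coframe $\theta^1,\dots,\theta^n$ that is $g'$-orthogonal, with $g'$-lengths $c_1\ge\dots\ge c_n$. Let $\mu$ be the largest eigenvalue of $\gamma'$ relative to $\gamma$. Both inner products have determinant $|\det K|$ in a basis of $L$. So $\mu\ge1$, with equality only if $\gamma=\gamma'$.

**Lemma 3.1.** There are $0\neq\xi\in T^*_xM$ and a unit vector $a$ in the fibre with
$$\big(a,\sigma_0(\Pi+T)(\xi)\,a\big)\ge\mu\,c_1/c_n .$$
Moreover, $\operatorname{ord}T<0$ if and only if $\gamma=\gamma'$ and $g,g'$ are conformal.

*Proof.* We have $\sigma_0(\Pi+T)=\sigma(N')/|\xi|_g$, and
$$(a,\sigma(N')(\xi)a)=\frac{\mathrm{vol}_{g'}}{\mathrm{vol}_g}\cdot\frac{|\xi\wedge a|^2_{g',\gamma'}}{|\xi|_{g'}}.\tag{6}$$
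Take $\xi=\theta^{p+1}$ and $a=\theta^1\wedge\dots\wedge\theta^p\otimes y$, where $\gamma(y,y)=1$ and $\gamma'(y,y)=\mu$. The volume ratio is $(c_1\cdots c_n)^{-1}$, so (6) equals
$$\mu\,\frac{c_1\cdots c_p}{c_{p+2}\cdots c_n}\ \ge\ \mu\,\frac{c_1}{c_n}.$$

If $\operatorname{ord}T<0$, then $\sigma_0(\Pi+T)$ is a projection. This forces $\mu=1$, and $c_1=c_n$ at every point. Conversely, because $n=2p+1$, the right side of (6) is unchanged by a conformal change of $g'$. So $\sigma(N')=\sigma(N)$ when $\gamma=\gamma'$ and $g,g'$ are conformal. ∎

## 4. Conformal changes: proof of Theorem B

Lemma 3.1 proves the order-zero assertion of Theorem B. From now on $\gamma'=\gamma$ and $g'=u^{-2}g$.

For a real smooth function $z$, regarded as a multiplication operator, put
$$\Gamma_z=P_+\,z\,P_- .$$
We first reduce the problem to the operator $\Gamma_u$, which is linear in $u$. We then find the order of $\Gamma_u$ from an exact commutator identity. Only principal symbols are needed.

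### 4.1 Reduction to a linear problem

**Lemma 4.1.** We have $\operatorname{ord}T=\operatorname{ord}\Gamma_u$. If $\Gamma_u=0$, then $q=q'$.

*Proof.* The conformal change multiplies squared norms of $p$-forms by $u^{2p}$ and the volume form by $u^{-2p-1}$. So $w=u^{-1}$. Since $\langle\alpha,C\beta\rangle=\omega(\alpha,\beta)=\langle\alpha,C'\beta\rangle'$, we have $D'=uD$. Consequently
$$N'uN'=u^{-1}|D'|^2=u^{-1}(uD)^2=DuD.$$
Subtract $NuN$, and use $D=N(P_+-P_-)$ and $N=N(P_++P_-)$. This gives
$$N'uR+RuN=DuD-NuN=-2N(\Gamma_u+\Gamma_u^*)N.\tag{7}$$

We have $\sigma(N')=\sigma(N)=|\xi|e$. If $R$ is not smoothing, then $\sigma(R)=e\,\sigma(R)\,e$. The left side of (7) then has principal symbol $2u|\xi|\sigma(R)$ and order $\operatorname{ord}R+1$.

If $\Gamma_u$ is not smoothing, then $\sigma(\Gamma_u)=e_+\sigma(\Gamma_u)e_-$. This symbol and its adjoint lie in different blocks and cannot cancel. The right side of (7) then has order $\operatorname{ord}\Gamma_u+2$.

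Both order formulas also hold in the smoothing case. Hence $\operatorname{ord}T=\operatorname{ord}R-1=\operatorname{ord}\Gamma_u$.

Now suppose $\Gamma_u=0$. Then (7) gives $(uN)^2=D'^2$. So $uN$ preserves each eigenspace of $D'^2$ with positive eigenvalue, and these eigenspaces are finite-dimensional. The operator $uN$ is symmetric and nonnegative for $\langle\,,\rangle'$, so it equals $|D'|$ on each of them. Both operators kill closed forms. The closed forms and these eigenspaces span a $C^\infty$-dense subspace. Thus $uN=|D'|=uN'$, and $q=q'$. ∎

### 4.2 An exact commutator identity

For a symmetric 2-tensor $h$, let $\hat h$ be the derivation of the exterior algebra that acts as $h$ on covectors. Write $h^\circ$ for the trace-free part of $h$.

**Lemma 4.2.** Let $u$ be any real smooth function, with Hessian $h=\nabla^2u$. Then
$$N^2\Gamma_u+2N\Gamma_uN+\Gamma_uN^2=P_+\big(2\hat h-\operatorname{tr}h\big)P_-.\tag{8}$$

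*Proof.* Put $Y=\nabla u$ and $E=[C,u]=\tau*(du\wedge\cdot)$. Since $C$ is skew-adjoint, $E=E^*$. Since $\tau$ and $*$ are isometries, $E^*=\tau^{-1}\,i_Y\,{*^{-1}}$. Therefore
$$EC=E^*C=i_Yd,\qquad CE=-(EC)^*.$$
It follows that
$$[D,[D,u]]=EC-CE=i_Yd+(i_Yd)^*.$$

Cartan's formula and $\Pi d=0$ give $\Pi\, i_Yd=\Pi\mathcal L_Y$. Also $\mathcal L_Y=\nabla_Y+\hat h$ and $\nabla_Y^*=-\nabla_Y-\operatorname{tr}h$. Hence
$$\Pi[D,[D,u]]\Pi=\Pi(\mathcal L_Y+\mathcal L_Y^*)\Pi=\Pi(2\hat h-\operatorname{tr}h)\Pi.$$
Expand $[D,[D,u]]=D^2u-2DuD+uD^2$. Multiplying by $P_+$ on the left and $P_-$ on the right gives (8). ∎

If $\Gamma_u$ is not smoothing, the left side of (8) has principal symbol $4|\xi|^2\sigma(\Gamma_u)$. So in all cases
$$\operatorname{ord}\Gamma_u=\operatorname{ord}\big(P_+(2\hat h-\operatorname{tr}h)P_-\big)-2.\tag{9}$$

**Lemma 4.3.** Let $u$ be any real smooth function.

1. If $(\nabla^2u)^\circ$ is not identically zero, then $\operatorname{ord}\Gamma_u=-2$.
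2. If $\nabla^2u=zg$, then the right side of (8) is $-\Gamma_z$, and $\operatorname{ord}\Gamma_u=\operatorname{ord}\Gamma_z-2$.

*Proof.* (1) The degree-zero symbol of the right side of (8) is $2e_+\hat he_-$. By (9), it suffices to show that if this vanishes for all $\xi\neq0$ at a point, then $h$ is scalar at that point.

Let $h_\perp$ be the restriction of $h$ to $\xi^\perp$, with eigenvalues $a_1,\dots,a_{2p}$. The compression of $\hat h$ to $\Lambda^p(\xi^\perp)$ is $\hat h_\perp$, which is self-adjoint. By (4), the equation $e_+\hat he_-=0$ implies that $\hat h_\perp$ commutes with $*_\perp$. In an orthonormal eigenbasis, this says
$$\sum_{i\in I}a_i=\sum_{i\notin I}a_i\qquad\text{whenever }|I|=p.$$
Exchanging one index of $I$ with one outside $I$ shows that all the $a_i$ are equal. So $h$ is scalar on every hyperplane. Since $n\ge3$, any two vectors lie in a common hyperplane, and $h$ is scalar.

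(2) On $p$-forms, $2\hat h-\operatorname{tr}h=(2p-n)z=-z$. Now apply (9). ∎

### 4.3 The exceptional metrics

We use two classical theorems about a closed connected Riemannian manifold with a nonconstant smooth function $u$.

- **Tashiro** [T] (see also [K]). If $(\nabla^2u)^\circ=0$, then $u$ has exactly two critical points. Moreover, the manifold is a sphere with a rotationally symmetric metric $dr^2+\varphi(r)^2g_{S^{n-1}}$.
- **Obata** [O]. If $\nabla^2u=-cug$ with $c>0$ constant, then $g$ is round.

**Lemma 4.4.** Suppose that $u$ is nonconstant and $\nabla^2u=zg$. Then $(\nabla^2z)^\circ=0$ if and only if $g$ is round. If $g$ is round of curvature $c$, then $z+cu$ is constant.

*Proof.* Differentiating $\nabla_X\nabla u=zX$ gives
$$\mathrm{Rm}(X_1,X_2)\nabla u=dz(X_1)X_2-dz(X_2)X_1.\tag{10}$$
If $g$ has constant curvature $c$, the left side is $c\,(du(X_2)X_1-du(X_1)X_2)$. Then $dz=-c\,du$, and $\nabla^2z=-czg$.

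Conversely, suppose $(\nabla^2z)^\circ=0$. Pairing (10) with $\nabla u$ gives $dz\wedge du=0$. By Tashiro's theorem, the set $\{du\neq0\}$ is connected and dense. On this set $dz=m\,du$ for a smooth function $m$, and
$$\nabla^2z=dm\otimes du+mzg.$$
So $dm\otimes du$ is a multiple of $g$ and has rank at most one. It must vanish, and $m$ is a constant $-c$.

Since $nz=\operatorname{div}\nabla u$, we have $\int z=0$. If $c=0$, then $z$ is constant, hence zero, and $u$ is harmonic. This contradicts the assumption that $u$ is nonconstant. So $c\ne0$, and $z=-c(u-a)$ for a constant $a$. Integration by parts gives $\int|du|^2=nc\int(u-a)^2$, so $c>0$. Obata's theorem, applied to $u-a$, shows that $g$ is round. ∎

### 4.4 End of the proof

The conformal transformation law for $g'=u^{-2}g$ is
$$\mathrm{Ric}^\circ(g')=\mathrm{Ric}^\circ(g)+(n-2)\,u^{-1}(\nabla^2u)^\circ.\tag{11}$$

*Case 1: the trace-free Ricci tensors differ.* By (11) and Lemmas 4.1 and 4.3(1), $\operatorname{ord}T=-2$.

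*Case 2: the metrics are homothetic or both round.* By Lemma 4.1, it suffices to show $\Gamma_u=0$. This is clear if $u$ is constant.

Otherwise both metrics are round, and (11) gives $\nabla^2u=zg$. Let $c$ be the curvature of $g$. By Lemma 4.4, $\Gamma_z=-c\,\Gamma_u$. Take coexact eigenforms $\alpha,\beta$ of $N$ with eigenvalues $\lambda_1,\lambda_2$. Equation (8) gives
$$\big((\lambda_1+\lambda_2)^2-c\big)\langle\alpha,\Gamma_u\beta\rangle=0.$$
The Weitzenböck formula on $p$-forms is $\Delta=\nabla^*\nabla+p(p+1)c$. So $\lambda_i^2\ge2c$, and the first factor is positive. Hence $\Gamma_u=0$.

*Case 3: all remaining cases.* Here $u$ is nonconstant and, by (11), $\nabla^2u=zg$. If $g$ were round, then $g'$ would be a conformally flat Einstein metric on a sphere. It would then be round too, which is Case 2. So $g$ is not round, and $(\nabla^2z)^\circ\not\equiv0$ by Lemma 4.4.

Apply Lemma 4.3(2) to $u$ and Lemma 4.3(1) to $z$. With Lemma 4.1 this gives
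$$\operatorname{ord}T=\operatorname{ord}\Gamma_u=\operatorname{ord}\Gamma_z-2=-4.$$
This proves Theorem B. ∎

## 5. Proof of Theorem A(2) and the Corollary

By (3) and (5), the two representations are equivalent exactly when $\chi=\chi'$ and $\operatorname{ord}T<-n/2$. Order $0$ never satisfies this inequality. Order $-2$ satisfies it only for $n=3$, and order $-4$ only for $n=3,5,7$. Order $-\infty$ always does. Theorem B now gives $\gamma=\gamma'$ and precisely the table defining $\sim$. This proves Theorem A(2).

If $n\ge5$ and $g\sim g'$ are not homothetic, then (11) and Tashiro's theorem show that $(M,g)$ is a rotationally symmetric sphere. The Corollary follows. ∎

**Example.** The order $-4$ case does occur. Let $g=dr^2+\varphi(r)^2g_{S^{n-1}}$ be any smooth rotationally symmetric metric on $S^n$ that is not round. For $a>0$ put
$$u_a=a+\int_0^r\varphi.$$
This is a smooth positive function with $\nabla^2u_a=\varphi'(r)g$. On $S^5$, the metrics $g$ and $u_a^{-2}g$ have the same admissible representations in Gomi's sense, although their forms $q$ differ. On $S^9$, the same construction gives metrics with no nonzero admissible representation in common.

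## 6. Diffeomorphisms: proof of Theorem C

Let $\phi\in\mathrm{Diff}^+(M)$, and take $(g',\gamma')=(\phi_*g,\gamma)$. By naturality,
$$\phi^*s'v=s\,\phi^*v,\qquad q'(v)=q(\phi^*v).$$
Suppose the irreducible representation $\rho$ has invariants $(\chi,[W])$ in Proposition 2.2. We may compute the invariants of $\rho\circ\phi^*$ using $g'$. They are
$$(\chi\circ\phi^*,\ [W\circ\phi^*]).\tag{12}$$

**Part 1.** We have $F_{g,\gamma}\circ\phi^*\cong F_{\phi_*g,\gamma}$, so the formula for the stabiliser follows from (12) and Theorem A(2). The group $\mathcal Z$ is finite, so it lies in $\ker\delta=H^p(M;\mathbb R/\mathbb Z)\otimes L$. Diffeomorphisms isotopic to the identity act trivially on this group, and hence fix $\chi$.

**Part 2.** Write $\|v\|=q(v)^{1/2}$. The Weyl representation $W$ is irreducible and strongly continuous for this norm. Fix a unit vector $\psi$ and $\varepsilon>0$ such that
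$$\|W(v)\psi-\psi\|\le\tfrac14\qquad\text{whenever }\|v\|\le\varepsilon.\tag{13}$$
The number $\varepsilon$ does not depend on $\phi$.

**Claim.** Let $\phi\in\mathrm{Stab}(\rho)$. If $v_j\in V$ tends weakly to $0$ and $\|v_j\|\le\varepsilon$, then $\limsup\|\phi^*v_j\|\le1/(2\varepsilon)$.

Suppose not. After passing to a subsequence and shrinking the $v_j$, we may assume that $x_j=\phi^*v_j$ has norm exactly $1/(2\varepsilon)$.

For every $v\in V$ we have $\omega(v_j,v)=q(v_j,Jv)\to0$. So every weak operator cluster point of the sequence $W(v_j)$ commutes with all $W(v)$, and is therefore a scalar. The operator unit ball is weakly compact. Hence, for every unit vector $\psi'$,
$$\langle\psi',W(v_j)\psi'\rangle-\langle\psi,W(v_j)\psi\rangle\to0.$$
By (13), this gives $\limsup\|W(v_j)\psi'-\psi'\|\le\frac14$.

By (12), there is a unitary $Q$ with $W(\phi^*v)=QW(v)Q^{-1}$. Taking $\psi'=Q^{-1}\psi$, we get
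$$\limsup\|W(x_j)\psi-\psi\|\le\tfrac14.$$

Put $y_j=-2\varepsilon^2Jx_j$. Then $\|y_j\|=\varepsilon$ and $\omega(x_j,y_j)=\frac12$, so $W(x_j)$ and $W(y_j)$ anticommute. Therefore
$$2=\big\|[W(x_j),W(y_j)]\psi\big\|\le2\|W(x_j)\psi-\psi\|+2\|W(y_j)\psi-\psi\|\le1+o(1).$$
This contradiction proves the Claim.

Now fix $\phi\in\mathrm{Stab}(\rho)$ and a point $x$. Choose $\xi$ and $a$ as in Lemma 3.1 for $g'=\phi_*g$, and take the sections $\psi_j$ of (P3). The elements $v_j=\Delta^{-1/4}\Pi\psi_j$ of $V_{\mathbb C}$ tend weakly to $0$ and satisfy $q(v_j)\le1$. Moreover,
$$\lim q(\phi^*v_j)=\lim\langle\psi_j,(\Pi+T)\psi_j\rangle\ge c_1/c_n.$$
Applying the Claim to $\varepsilon\operatorname{Re}v_j$ and $\varepsilon\operatorname{Im}v_j$ gives
$$c_1/c_n\le\frac1{2\varepsilon^4}.$$
The ratio $c_1/c_n$ is $\|d\phi\|\,\|(d\phi)^{-1}\|$ at the point $\phi^{-1}(x)$. This is the required uniform bound.

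Finally, diffeomorphisms isotopic to the identity have unbounded dilatation. For example, take the flow of a vector field equal to $x_1\partial_1$ near the origin of a chart. ∎
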